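\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\F}{\mathbb{F}}
\def\O{\Omega}
\def\D{\Delta}
\def\G{\Gamma}
\def\l{\lambda}
\def\t{\theta}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\begin{document}

\title[Quotients of Permutation Groups]{Permutation Representations of Quotients of Permutation Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
P.~M. Neumann showed that a permutation group of degree $n$ can have a quotient with no faithful permutation representation of degree less than $2^{n/4+1}$. The best known upper bound, due to Holt and Walton, is $4.5^{n-1}$. We prove that Neumann's example is extremal among nilpotent quotients, up to a linear factor: every such quotient has a faithful representation of degree at most $n2^{n/4}$. We also prove that exponential growth requires a nontrivial Frattini subgroup: a quotient with trivial Frattini subgroup has a faithful representation of degree $n^{O(\log n)}$, and this is sharp up to the implied constant. For arbitrary quotients we obtain the bound $n^22^n$.
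\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, let $P(G)$ be the least degree of a faithful permutation representation of $G$. We are concerned with extensions
\begin{equation}\label{exten}
1 \rightarrow N \rightarrow G \rightarrow Q \rightarrow 1
\end{equation}
in which $G$ is a subgroup of $S_n$, and with how large $P(Q)$ can be. If the extension splits then $P(Q)\le n$, so this is a question about nonsplit extensions.

Answering a question of Babai, Guralnick and Liebeck \cite{GL} showed that the least degree of a nonsplit extension with $Q=A_k$ has order $k^2$. For other groups $Q$, an extension can have far smaller degree than $Q$ itself. Neumann \cite{N} observed that the direct product of $m$ dihedral groups of order $8$, which has degree $n=4m$, maps onto an extraspecial group $Q$ with $P(Q)=2^{n/4+1}$. The phenomenon was studied further by Easdown and Praeger \cite{EP}. Kov\'acs and Praeger \cite{KP2} proved that $P(Q)\le n$ when $Q$ has no nontrivial abelian normal subgroup, and Holt \cite{Ho} proved that $P(Q)<n$ when $N$ is a nonabelian minimal normal subgroup. In general, Holt and Walton \cite{HW} showed that $P(Q)\le 4.5^{n-1}$. This leaves open whether Neumann's example is the worst possible, and which quotients can show exponential growth at all.

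We answer the first question for nilpotent groups, and show that exponential growth comes only from the Frattini subgroup $\Phi(Q)$. Logarithms are to base $2$ unless indicated otherwise.

\begin{theorem}\label{nil}
Let $G\le S_n$, and suppose that the group $Q$ in $(\ref{exten})$ is nilpotent. Then $P(Q)\le n2^{n/4}$. If $Q$ is a $2$-group with cyclic centre, then $P(Q)\le 2^{n/4+1}$.
\end{theorem}

Neumann's example attains the second bound whenever $4$ divides $n$. It follows that the largest value of $P(Q)$ for nilpotent $Q$ is $2^{n/4+O(\log n)}$.

Recall that $\Phi(Q)=1$ if and only if $Q$ splits over each of its abelian minimal normal subgroups. So the next result applies to $G/\Phi(G)$, and to every quotient of $G$ having a faithful primitive action.

\begin{theorem}\label{frat}
\begin{itemize}
\item[{\rm (i)}] Let $G\le S_n$, and suppose that $\Phi(Q)=1$ in $(\ref{exten})$. Then $P(Q)\le n^{32\log n+26}$.
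\item[{\rm (ii)}] If $n=2^{d+1}$ with $d\ge 3$, then some subgroup of $S_n$ has a quotient $Q$ with $\Phi(Q)=1$ and $P(Q)\ge 2^{\lfloor d^2/4\rfloor}$.
\end{itemize}
\end{theorem}

Thus the largest value of $P(Q)$ in this case is $n^{\Theta(\log n)}$. Without any hypothesis on $Q$, we prove the following.

\begin{theorem}\label{gen}
If $G\le S_n$ in $(\ref{exten})$, then $P(Q)\le n^22^n$.
\end{theorem}

We have not determined the exponential growth rate for arbitrary $Q$. It lies between $2^{1/4}$ and $2$, and we expect that it is $2^{1/4}$.

After some reductions in \S\ref{red}, Theorem \ref{nil} is proved in \S\ref{odd} and \S\ref{even}. Theorems \ref{frat} and \ref{gen} are proved in \S\ref{split} and \S\ref{general}. The proof of Theorem \ref{frat}(i) uses the classification of finite simple groups, through the Schreier conjecture and a theorem of Mar\'oti.

Groups act on the right, $G^\D$ is the group induced by $G$ on an invariant set $\D$, and $\F_p$ is regarded as an additive group. We use two results of Kov\'acs and Praeger \cite{KP1,KP2}.
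\begin{itemize}
\item[(KP1)] An abelian section of $S_n$ has order at most $3^{n/3}$, and at most $p^{n/p}$ if it is a $p$-group.
\item[(KP2)] If $Q$ is a quotient of a subgroup of $S_n$ and has no nontrivial abelian normal subgroup, then $P(Q)\le n$.
\end{itemize}

\section{Reductions}\label{red}

As is standard (compare \cite{EP,GL}), we may replace $G$ in (\ref{exten}) by a minimal subgroup mapping onto $Q$, and then $N\le\Phi(G)$. By a theorem of Gasch\"utz \cite[III.3.5]{Hu}, the preimage in $G$ of a nilpotent normal subgroup of $Q$ is then nilpotent.

\begin{lemma}\label{socle}
Let $Q$ be a quotient of a subgroup of $S_n$. Suppose that each minimal normal subgroup of $Q$ acts nontrivially in some permutation representation of $Q$ of degree at most $d$. Then $P(Q)\le nd$, and $P(Q)\le nd/p$ if $Q$ is a $p$-group.
\end{lemma}

\begin{proof}
Choose representations $\rho_1,\rho_2,\ldots$ of degree at most $d$ in turn, with $\rho_j$ nontrivial on a minimal normal subgroup $V_j$ lying in the kernels of $\rho_1,\ldots,\rho_{j-1}$. Stop when the sum of $\rho_1,\ldots,\rho_m$ is faithful. Since $V_j\not\le V_{j+1}\cdots V_m$, the product of the $V_j$ is direct. So $Q$ contains a direct product of $m$ groups of prime order. By (KP1) we have $m\le n$, and $m\le n/p$ if $Q$ is a $p$-group.
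\end{proof}

A nonabelian minimal normal subgroup $V$ causes no difficulty. It embeds in $Q/C_Q(V)$, which has degree at most $n$ by (KP2).

For abelian ones we make the following definitions. Fix a prime $p$. A \emph{triple} on $\O$ consists of a group $G\le\Sym(\O)$, a normal subgroup $K$, and a $G$-invariant homomorphism $\l:K\to\F_p$. A \emph{solution} is a pair $(L,\t)$, where $K\le L\le G$ and $\t:L\to\F_p$ is a homomorphism extending $\l$. Let $i(G,K,\l)$ be the least value of $[G:L]$ for a solution, and put $c(G,K,\l)=\log_p i(G,K,\l)$. When $G$ is a $p$-group, this is an integer. Restrictions of $\l$ are also denoted by $\l$.

Suppose that $L\le G$ and that a homomorphism $\t:L\to\F_p$ agrees with $\l$ on $L\cap K$. Since $L$ fixes $\l$,
\begin{equation}\label{glue}
lk\mapsto\t(l)+\l(k)\quad\hbox{is a homomorphism on } LK \hbox{ extending }\l.
\end{equation}
It follows that for every subgroup $H$ of $G$,
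\begin{equation}\label{sub}
i(G,K,\l)\le [G:HK]\cdot i(H,H\cap K,\l).
\end{equation}

\begin{lemma}\label{orbits}
Let $(G,K,\l)$ be a triple on a disjoint union $\O_1\cup\O_2$ of invariant sets, and let $K_1$ be the subgroup of $K$ fixing $\O_2$ pointwise. Let $(L_1,\t_1)$ be a solution for $(G^{\O_1},K_1,\l)$, and let $L$ be the preimage of $L_1$ in $G$. Then $\l-\t_1$ induces an $L$-invariant homomorphism $\l'$ on $K'=(K\cap L)^{\O_2}$, and
\[
i(G,K,\l)\le \frac{[G^{\O_1}:L_1]}{[K:K\cap L]}\cdot i(L^{\O_2},K',\l').
\]
\end{lemma}

\begin{proof}
The kernel of $K\cap L$ on $\O_2$ is $K_1$, on which $\l-\t_1$ vanishes. So $\l'$ is well defined. Let $(L_2,\t_2)$ be a solution for $(L^{\O_2},K',\l')$. Then $\t_1+\t_2$ is a homomorphism on the preimage of $L_2$ in $L$, and it extends the restriction of $\l$ to $K\cap L$. Now apply (\ref{sub}) with $H=L$.
\end{proof}

\begin{lemma}\label{wreath}
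Let $(G,K,\l)$ be a triple on $\O$, and suppose that $G$ permutes the parts of a partition $\D_1,\ldots,\D_r$ of $\O$ transitively. Suppose also that $K=K_1\times\cdots\times K_r$, with $K_j$ supported on $\D_j$. If $F$ is the group induced on $\D_1$ by its stabilizer, then $i(G,K,\l)\le i(F,K_1,\l)^r$.
\end{lemma}

\begin{proof}
Identify each $\D_j$ with $\D_1$ by an element of $G$. Then $G\le F\wr S_r$, $K=K_1^r$ and $\l(k_1,\ldots,k_r)=\sum\l(k_j)$. If $(L_1,\t_1)$ is a solution for $F$, then $(l_1,\ldots,l_r)\sigma\mapsto\sum\t_1(l_j)$ is a homomorphism on $L_1\wr S_r$. Its restriction to $G\cap(L_1\wr S_r)$ is a solution of index at most $[F:L_1]^r$.
\end{proof}

\section{Proof of Theorem \ref{nil} -- the odd case}\label{odd}

Odd primes do not attain the bound, so fairly rough estimates suffice.

\begin{prop}\label{oddprop}
Let $p$ be odd, and let $(G,K,\l)$ be a triple on $n$ points with $G$ a $p$-group. Then $i(G,K,\l)\le 2^{n/4}$.
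\end{prop}

\begin{proof}
Let $\gamma_k$ be the largest value of $c(G,K,\l)$ for $p$-groups on $p^k$ points. By Lemma \ref{orbits}, $c(G,K,\l)\le\sum\gamma_{k_j}$ whenever the domain is a disjoint union of invariant sets of sizes $p^{k_j}$. So it is enough to show that $p^{\gamma_k}\le 2^{p^k/4}$.

Clearly $\gamma_0=\gamma_1=0$. A $p$-group of degree $p^k$ has a subgroup $G_0$ of index at most $p$ which preserves each part of a partition into $p$ sets of size $p^{k-1}$. By (\ref{sub}),
\begin{equation}\label{rec}
\gamma_k\le p\gamma_{k-1}+1.
\end{equation}
Hence $\gamma_k<p^k/(p(p-1))$. This settles the case $p\ge5$, since then $p^{1/(p(p-1))}\le 5^{1/20}<2^{1/4}$.

Now let $p=3$, so that $\gamma_2\le1$. We claim that $\gamma_3\le3$. Given this, (\ref{rec}) yields $\gamma_k\le\frac{7}{54}3^k$ for all $k$, and we are done because $3^{7/54}<2^{1/4}$.

Suppose that $c(G,K,\l)\ge4$, with $G$ contained in the Sylow subgroup $S=C_3\wr C_3\wr C_3$ of $S_{27}$. Let $U\cong C_3^9$ be the subgroup of $S$ fixing each block of size $3$, and let $\D_1,\D_2,\D_3$ be the blocks of size $9$. As $U$ is elementary abelian, (\ref{sub}) gives $[G:(G\cap U)K]\ge81=[S:U]$. Hence $K\le U$ and $GU=S$. In particular $G$ is transitive on the $\D_j$. Also $G$ contains an element $t$ which cycles the three $U$-orbits in $\D_1$ and fixes the other six.

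Let $K_1$ be the subgroup of $K$ supported on $\D_1$, and let $M=K^{\D_1}\le\F_3^3$. If $K_1=M$, then Lemma \ref{wreath} applies and gives $c(G,K,\l)\le3\gamma_2\le3$. Otherwise $K_1$ is a proper $\langle t\rangle$-submodule of the uniserial module $M$, so
\[
K_1\le[M,t]=[K,t]\le\ker\l.
\]
We may then take $L_1=G_0^{\D_1}$ and $\t_1=0$ in Lemma \ref{orbits}. This gives $c(G_0,K,\l)\le2\gamma_2\le2$, and again $c(G,K,\l)\le3$. This contradiction proves the claim.
\end{proof}

\section{Proof of Theorem \ref{nil} -- the even case}\label{even}

For $p=2$ the bound is attained, and passing to a subgroup of index $2$ loses a factor which we cannot afford. We recover that factor by describing the cases of equality as part of the induction. We begin with a statement about binary codes.

Let $X$ be a finite set, and give $\F_2^X$ the usual inner product. Affine subspaces are understood to be nonempty. The \emph{direction} of an affine subspace is the linear subspace of which it is a coset. Call an affine subspace $A$ of $\F_2^X$ \emph{standard} if there is a partition of $X$ into parts of size $2$ or $4$ such that $A$ consists of all vectors having odd weight on every part. If $W$ is the direction of $A$, then $W^\perp$ is spanned by the characteristic vectors of the parts. So $W$ determines the partition. Moreover,
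\begin{equation}\label{anti}
\hbox{no standard subspace properly contains another.}
\end{equation}
Indeed, if $A'\subseteq A$ are standard, then each part for $A$ is a union of an odd number of parts for $A'$, and this number must be $1$.

If a $2$-group $\G$ acts on $X$ and preserves $A$, write $2^{a(\G,A)}$ for the least size of a $\G$-orbit on $A$.

\begin{lemma}\label{affine}
Let $\G$ be a $2$-group acting on $X$, and let $A$ be an invariant affine subspace of $\F_2^X$. Then $a(\G,A)\le|X|/2$. If equality holds, then $A$ is standard.
\end{lemma}

\begin{proof}
We use induction on $|X|$, the cases $|X|\le2$ being clear. Let $W$ be the direction of $A$.

Suppose that $X=X_1\cup X_2$ is a partition into nonempty sets invariant under a subgroup $\G_0$ of $\G$. Let $A_j$ be the projection of $A$ to $X_j$, and choose $f_1\in A_1$ in a smallest $\G_0$-orbit. Put $A'=\{f_2:(f_1,f_2)\in A\}$. Then $A'\subseteq A_2$, with equality if and only if $A=A_1\times A_2$. We have
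\begin{equation}\label{seq}
a(\G_0,A)\le a(\G_0,A_1)+a((\G_0)_{f_1},A').
\end{equation}

If $\G$ is intransitive, take $\G_0=\G$. The bound follows by induction. In the case of equality, $A_1$ and $A'$ are standard, and by symmetry so is $A_2$. By (\ref{anti}) we have $A'=A_2$, so $A=A_1\times A_2$ is standard.

Now let $\G$ be transitive. Take $\G_0$ of index $2$, with two orbits $X_1,X_2$ of even size $m$, and let $t\in\G\setminus\G_0$. Then $A_2=A_1^t$. If $A=A_1\times A_2$, the orbit of $(f_1,f_1^t)$ has size at most $|f_1^{\G_0}|^2$. So $a(\G,A)\le2a(\G_0,A_1)$, and both assertions follow by induction.

We may therefore assume that $A'\ne A_2$. Write the two terms on the right of (\ref{seq}) as $m/2-\delta_1$ and $m/2-\delta_2$. By induction $\delta_1,\delta_2$ are nonnegative integers, and by (\ref{anti}) they are not both zero. Hence
\[
a(\G,A)\le1+a(\G_0,A)\le m+1-\delta_1-\delta_2\le m,
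\]
which is the required bound. Suppose from now on that equality holds, so that $\delta_1+\delta_2=1$.

\smallskip
\noindent\emph{Case 1: $\delta_2=0$.} Here $A'$ is standard. Its direction is $W\cap\F_2^{X_2}$, which is $\G_0$-invariant, so its partition is $\G_0$-invariant too. Together with its image under $t$, this gives a $\G$-invariant partition $Y$ of $X$ into parts of one size $s\in\{2,4\}$. The space $W$ contains every vector having even weight on all parts. So $A$ is the full preimage, under the parity map $\F_2^X\to\F_2^Y$, of an invariant affine subspace $\bar A$. Its dimension $d$ is positive, as $A\ne A_1\times A_2$.

Some $d$ coordinates are independent on $\bar A$, so there is a vector $h\in\bar A$ with $z\ge d$ zero entries. Lift $h$ to a vector $f\in A$ having weight at most $1$ on each part. Then
\[
2^m\le|f^\G|\le|h^\G|\,s^{|Y|-z}\le2^ds^{|Y|-d}\le s^{|Y|}=2^m.
\]
Hence $s=2$, $z=d$ and $h^\G=\bar A$. Thus every vector in $\bar A$ has exactly $d$ zeros.

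As $\G$ is transitive on $Y$ and $d>0$, no coordinate is constant on $\bar A$. So the average number of zeros is $|Y|/2$. Therefore $|Y|=2d$, and $\sum_y(-1)^{h_y}=0$ for all $h\in\bar A$. By linear independence of characters, $Y$ can be divided into $d$ pairs $\{y,y'\}$ such that $h_y+h_{y'}=1$ for all $h\in\bar A$. By dimension, these equations define $\bar A$. So $A$ is standard, with parts $y\cup y'$ of size $4$.

\smallskip
\noindent\emph{Case 2: $\delta_1=0$.} We show that this cannot occur. Here $A_1$ is standard. So $A$ is properly contained in the standard subspace $A_*=A_1\times A_2$, whose partition $Y$ is $\G$-invariant and has parts of one size. If this size is $2$, then $|A|<|A_*|=2^m$, a contradiction. So the parts have size $4$.

Let $B\le W^\perp$ be the span of the characteristic vectors of the parts. Call a vector a \emph{transversal} if it has weight $1$ on every part. There are $2^m$ transversals, one in each coset of $B$ in $A_*$. If $B\le W$, then the transversals lying in $A$ form a nonempty invariant set of size less than $2^m$, a contradiction.

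So $B\not\le W$, which means that $W^\perp$ has nonzero image under the parity map to $\F_2^Y$. As $\G$ is a transitive $2$-group on $Y$, every nonzero submodule of $\F_2^Y$ contains the all-one vector. Hence $W^\perp$ contains a vector of $A_*$, and therefore contains a transversal.

Since $\delta_1=0$, the group $\G_0$ is transitive on the $2^{m/2}$ transversals of $X_1$, and so also on those of $X_2$. It follows that the projection of $W^\perp$ to $X_2$ contains $A_2$, whose span has dimension $3m/4+1$. The direction of $A'$ is orthogonal to this projection, so $\dim A'\le m/4-1$. Thus $\delta_2\ge m/4+1\ge2$, a final contradiction.
\end{proof}

We now connect this with triples. Let $(G,K,\l)$ be a triple for $p=2$, and suppose that all $K$-orbits have length at most $2$. Let $X$ be the set of orbits of length $2$, so that $K\le\F_2^X$. Define
\[
A(K,\l)=\{f\in\F_2^X:f\cdot k=\l(k)\hbox{ for all }k\in K\}.
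\]
This is a $G$-invariant affine subspace with direction $K^\perp$. For $f\in\F_2^X$ and $g\in G_f$, let $\t_f(g)$ be the parity of the permutation induced by $g$ on the union of the pairs in the support of $f$. Then $\t_f$ is a homomorphism, and $\t_f(k)=f\cdot k$ for $k\in K$. So $(G_f,\t_f)$ is a solution for every $f\in A(K,\l)$. If $G$ is a $2$-group, Lemma \ref{affine} now gives
\begin{equation}\label{layer}
c(G,K,\l)\le a(G,A(K,\l))\le|X|/2.
\end{equation}

\begin{prop}\label{evenprop}
Let $p=2$, and let $(G,K,\l)$ be a triple on $n$ points with $G$ a $2$-group. Then $c(G,K,\l)\le n/4$. If equality holds, then all $K$-orbits have length $2$, $a(G,A(K,\l))=n/4$, and $A(K,\l)$ is standard.
\end{prop}

\begin{proof}
We use induction on $n$. If all $K$-orbits have length at most $2$, everything follows from (\ref{layer}) and Lemma \ref{affine}. So suppose that $K$ has an orbit of length at least $4$. We must show that $c(G,K,\l)<n/4$.

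If $G$ is intransitive, let $\O_2$ be a $G$-orbit containing such a $K$-orbit, and let $\O_1$ be its complement. Apply Lemma \ref{orbits} with $L_1$ of least index. If $K\not\le L$, then $[K:K\cap L]>1$. If $K\le L$, then $K'=K^{\O_2}$, so the second triple does not attain the bound. In either case induction gives the strict inequality.

So let $G$ be transitive, and let $\omega$ be a point. If $K$ is transitive, then $G=G_\omega K$, and (\ref{sub}) and induction give $c(G,K,\l)\le(n-1)/4$. Otherwise $G_\omega K$ lies in a subgroup $G_0$ of index $2$. This has two orbits $\D_1,\D_2$, whose size $m$ is divisible by $4$. Fix $t\in G\setminus G_0$, put $F=G_0^{\D_1}$, and let $K_j$ be the subgroup of $K$ supported on $\D_j$.

Suppose for a contradiction that $c(G,K,\l)\ge n/4$. Apply Lemma \ref{orbits} to $G_0$, with any solution $(L_1,\t_1)$ of least index for $(F,K_1,\l)$. Write
\[
c(F,K_1,\l)=\frac m4-\delta_1,\qquad [K:K\cap L]=2^e,\qquad c(L^{\D_2},K',\l')=\frac m4-\delta_2.
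\]
Then $\delta_1,e,\delta_2$ are nonnegative integers. Since $c(G,K,\l)\le1+c(G_0,K,\l)$, we have
\begin{equation}\label{one}
\delta_1+e+\delta_2\le1.
\end{equation}
If $e=0$, then $K'=K^{\D_2}$ has orbits of length at least $4$, so $\delta_2\ge1$ by induction. Thus $e+\delta_2\ge1$ in all cases, and $\delta_1=0$.

By induction, all $K_1$-orbits on $\D_1$ have length $2$. Let $X_1$ be the set of these orbits. Then $A_1=A(K_1,\l)$ is standard and $a(F,A_1)=m/4$. Choose $f\in A_1$ with $|f^F|=2^{m/4}$. We may take $(L_1,\t_1)=(F_f,\t_f)$ in the above.

We claim that $K$ does not fix $f$. Otherwise the $K$-fixed vectors in $A_1$ form an $F$-invariant affine subspace of $\F_2^{Z}$, where $Z$ is the set of $K$-orbits on $X_1$. Since $|Z|\le m/4$, Lemma \ref{affine} gives $a(F,A_1)\le m/8$, which is false.

Hence $e=1$ and $\delta_2=0$, by (\ref{one}). By induction, the orbits of $K'$ have length $2$ and $A(K',\l')$ is standard. Now $K_2\le K'$, and $\l'$ agrees with $\l$ on $K_2$. So $K'$ and $K_2$ have the same orbits on $\D_2$, and $A(K',\l')$ is contained in the standard subspace $A(K_2,\l)=A_1^t$. By (\ref{anti}) the two subspaces are equal. Their directions are then equal, so $K'=K_2$. Therefore $K\cap L=K_1\times K_2$, and this group has index $2$ in $K$.

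Finally, let $\tilde f=(f,f^t)\in A(K_1\times K_2,\l)$. The $G$-orbit of $\tilde f$ has size at most $|f^F|^2=2^{n/4}$. We have $K\cap G_{\tilde f}=K_1\times K_2$, and $\t_{\tilde f}$ agrees with $\l$ on this subgroup. By (\ref{glue}),
\[
i(G,K,\l)\le[G:G_{\tilde f}K]\le2^{n/4-1}.
\]
This contradiction completes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{nil} }
First let $Q$ be a $p$-group. We may replace $G$ by a Sylow $p$-subgroup. A minimal normal subgroup $K/N$ of $Q$ is central of order $p$, so there is a $G$-invariant homomorphism $\l:K\to\F_p$ with kernel $N$. By Propositions \ref{oddprop} and \ref{evenprop}, there is a solution $(L,\t)$ with $[G:L]\le2^{n/4}$. Then $\ker\t$ contains $N$ but not $K$. So $K/N$ acts nontrivially on the cosets of $\ker\t$, of which there are at most $p2^{n/4}$.

Lemma \ref{socle} now gives $P(Q)\le n2^{n/4}$. If $Q$ has cyclic centre, then it has only one minimal normal subgroup, and the single action just constructed is faithful. This proves the second assertion of the theorem.

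For general nilpotent $Q$, we may assume that $N\le\Phi(G)$, so that $G$ is nilpotent. Let $G_p$ run over the nontrivial Sylow subgroups of $G$, and put $n_p=P(G_p)$. Wright \cite{W} showed that $P$ is additive on direct products of nontrivial nilpotent groups, so $\sum n_p\le n$. As $Q$ is a direct product of quotients of the $G_p$, we obtain
\[
P(Q)\le\sum n_p2^{n_p/4}\le n2^{n/4}.
\]
\qed

\medskip
\noindent{\bf Remark } Proposition \ref{evenprop} shows that $c(G,K,\l)=n/4$ only if $K$ is generated by involutions whose supports are disjoint, have size $4$ or $8$, and cover the domain, with $\l$ nonzero on each of them. Neumann's example is of this form, with $K$ the centre of $G$ and all supports of size $4$.

\section{Trivial Frattini subgroup: proof of Theorem \ref{frat}}\label{split}

For an $\F_pG$-module $V$, let $w(G,V)$ be the least size of a $G$-orbit on the nonzero vectors of the dual module $V^*$. Part (i) of the theorem rests on the following result.

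\begin{prop}\label{chief}
If $V$ is an abelian chief factor of a subgroup $G$ of $S_n$, then $w(G,V)\le n^{32\log n+24}$.
\end{prop}

We first deal with the case where no large alternating group acts on $V$. As in many order estimates for permutation groups, including that of \cite{HW}, we descend through systems of blocks.

\begin{lemma}\label{small}
Let $V$ be an abelian chief factor of $G\le S_n$, and let $t\ge7$. Suppose that $G/C_G(V)$ has no composition factor $A_k$ with $k>t$. Then $w(G,V)\le n^{t+\log n}$.
\end{lemma}

\begin{proof}
We use induction on $n$. Suppose that the domain is a disjoint union of nonempty invariant sets $\O_1,\O_2$. The kernel of $G$ on $\O_2$ embeds as a normal subgroup of $G^{\O_1}$. So by the Jordan--H\"older theorem, $V$ is $G$-isomorphic to a chief factor of $G^{\O_1}$ or of $G^{\O_2}$. Thus every abelian chief factor comes from a transitive constituent, and we may assume that $G$ is transitive.

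Let $\G=G/G_0$ be the primitive group induced on a system of $r>1$ maximal blocks, possibly singletons. Put $\bar\G=G/G_0C_G(V)$. We claim that
\begin{equation}\label{top}
|\bar\G|\le r^{t+\log r}.
\end{equation}
By Mar\'oti's theorem \cite[Theorem 1.1]{M}, one of the following holds:
\begin{itemize}
\item[(a)] $|\G|<r^{1+\log r}$;
\item[(b)] $\G$ is $M_{11}$, $M_{12}$, $M_{23}$ or $M_{24}$ in its $4$-transitive action;
\item[(c)] $A_k^\ell\le\G\le S_k\wr S_\ell$, where $r=\binom kj^\ell$ for some $j$ with $0<j<k$.
\end{itemize}
Case (a) is clear, and in case (b) we have $|\G|<r^7$. In case (c), $k^\ell\le r$ and $\ell!\le r^{\log r}$. If $k\le t$, then $|\G|\le k!^\ell\ell!\le r^{t+\log r}$. If $k>t$, then $A_k^\ell$ has trivial image in $\bar\G$, so $|\bar\G|\le2^\ell\ell!\le r^{1+\log r}$. This proves (\ref{top}).

If $G_0$ centralizes $V$, then $w(G,V)\le|\bar\G|$. Otherwise $V$ is $G$-isomorphic to a chief factor of $G$ lying inside $G_0$. Let $X$ be an irreducible $G_0$-quotient of $V$. Then $X$ is a chief factor of $G_0$, and hence of a transitive constituent of $G_0$, of degree at most $n/r$. The group $G_0/C_{G_0}(X)$ is a quotient of a normal subgroup of $G/C_G(V)$, so it inherits the hypothesis. Since $X^*\le V^*$, induction gives
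\[
w(G,V)\le|\bar\G|\cdot w(G_0,X)\le r^{t+\log r}(n/r)^{t+\log n}\le n^{t+\log n}.
\qedhere
\]
\end{proof}

The next lemma is a routine consequence of the structure of primitive linear groups. A \emph{component} means a quasisimple subnormal subgroup.

\begin{lemma}\label{prim}
Let $H\le\GL(X)$ be irreducible and primitive, where $X$ has dimension at most $n$ over $\F_p$. Then $H$ has at most $\log n$ components. If $A_k$ is a composition factor of $H$ with $k>20\log n+24$, then $H$ has a component $S$ with $S/Z(S)\cong A_k$.
\end{lemma}

\begin{proof}
Every normal subgroup of $H$ acts homogeneously, and $O_p(H)=1$. The product $E(H)$ of the components therefore has a faithful absolutely irreducible representation of degree at most $n$. This is a tensor product with one nontrivial factor for each component, which proves the first assertion.

Since $C_H(F^*(H))$ is abelian, $A_k$ is a composition factor of $H/C_H(E(H))$, or of $H/C_H(O_q(H))$ for some prime $q\ne p$. By the Schreier conjecture, $H/E(H)C_H(E(H))$ is an extension of a soluble group by a permutation group of degree at most $\log n$. So in the first case $A_k$ comes from a component.

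Consider the second case. Abelian normal subgroups of $H$ are cyclic. By P.~Hall's theorem \cite[III.13.10]{Hu}, $O_q(H)$ is a central product of a $2$-generator group and a group which is trivial or extraspecial of order $q^{1+2a}$. Here $q^a\le n$. So the Frattini quotient of $O_q(H)$ has rank $m\le2\log n+2$, and $A_k$ is a section of $\GL_m(q)$.

Choose $s\in\{3,5\}$ with $s\ne q$. An $s$-subgroup of $\GL_m(q)$ is monomial over the algebraic closure, so by (KP1) its elementary abelian sections have rank at most $2m$. As $A_k$ has $s$-rank at least $\lfloor k/5\rfloor$, we get $k\le10m+4\le20\log n+24$, contrary to hypothesis.
\end{proof}

\noindent{\bf Proof of Proposition \ref{chief} }
By (KP1), $\dim V\le n$. Consider pairs $(G_1,X)$ such that $C_G(V)\le G_1\le G$, $X$ is an irreducible $G_1$-quotient of $V$, and
\[
[G:G_1]\le(\dim V/\dim X)^{11\log n}.
\]
One such pair is $(G,V)$. Choose one with $\dim X$ least, and put $H=G_1/C_{G_1}(X)$. Then $H$ is primitive on $X$, since otherwise we could pass to the stabilizer of a summand in a system of imprimitivity.

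Let $t=20\log n+24$, and suppose that $H$ has a composition factor $A_k$ with $k>t$. Note that $k\le n$. Let $S$ be a component given by Lemma \ref{prim}. Then $N_H(S)$ has index at most $\log n$ in $H$, and it acts on $S/Z(S)$ through a homomorphism to $S_k$. Let $H_2$ be the subgroup of $N_H(S)$ whose image fixes each of $1,\ldots,10$. Then $[H:H_2]\le n^{11}=2^{11\log n}$.

Choose $s\in\{3,5\}$ with $s\ne p$. Two disjoint $s$-cycles on $\{1,\ldots,10\}$ generate a subgroup $C_s\times C_s$ of $A_k$. Since $|Z(S)|\le2$, this lifts uniquely to a subgroup $E\cong C_s\times C_s$ of $S$, and $H_2$ centralizes $E$. As $E$ is a noncyclic abelian $p'$-group acting faithfully on $X$, it has at least two homogeneous components there. These are $H_2$-invariant. So $X$ has an irreducible $H_2$-quotient of dimension at most $\frac12\dim X$, contrary to the choice of $X$.

Thus $H$ has no such composition factor. Since $C_G(V)\le G_1$, the group $V$ is a normal section of $G_1$, and $X$ is a chief factor of $G_1$. By Lemma \ref{small},
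\[
w(G,V)\le[G:G_1]\cdot w(G_1,X)\le n^{11\log n}\cdot n^{t+\log n}=n^{32\log n+24}.
\]
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{frat} }
(i) Let $V$ be an abelian minimal normal subgroup of $Q$, of exponent $p$. Since $\Phi(Q)=1$, it has a complement $M$. Choose a nonzero $f\in V^*$ in a smallest $G$-orbit. Then $(\ker f)M_f$ is a subgroup of $Q$ of index $p\,w(G,V)$ which does not contain $V$. As $p\le n$, the result follows from Proposition \ref{chief}, (KP2) and Lemma \ref{socle}.

(ii) Let $E=\F_2^d$, $H=\GL(E)$ and $j=\lfloor d/2\rfloor$. Let $R_j\le\F_2^E$ be the Reed--Muller module of polynomial functions of degree at most $j$. Then $R_j\rtimes H\le C_2\wr\Sym(E)\le S_n$. This group maps onto $Q=V\rtimes H$, where $V=R_j/R_{j-1}$ is dual to the faithful irreducible module $\wedge^jE$. As $H$ is a corefree maximal subgroup of $Q$, we have $\Phi(Q)=1$.

In a faithful action of $Q$, some point stabilizer $L$ does not contain $V$. Let $T\ne0$ be the annihilator of $V\cap L$ in $V^*$. Since $LV$ stabilizes $T$,
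\[
[Q:L]=|T|\cdot[Q:LV]\ge\Big|\bigcup_{h\in H}T^h\Big|\ge w(H,V).
\]

Now let $0\ne v\in\wedge^jE$. Order a basis $e_1,\ldots,e_d$ of $E$ so that $e_1\wedge\cdots\wedge e_j$ occurs in $v$. Consider the $2^{j(d-j)}$ elements of $H$ which fix $e_{j+1},\ldots,e_d$ and send $e_a$ to $e_a+\sum_{b>j}x_{ab}e_b$ for each $a\le j$. Such an element adds $x_{ab}$ to the coefficient in $v$ of the basis vector obtained from $e_1\wedge\cdots\wedge e_j$ by replacing $e_a$ with $e_b$. So the images of $v$ are distinct, and $w(H,V)\ge2^{j(d-j)}=2^{\lfloor d^2/4\rfloor}$.
\qed

\section{Arbitrary quotients: proof of Theorem \ref{gen}}\label{general}

We generalize the homomorphisms $\t_f$ of \S\ref{even}. They are instances, in degree one, of the Eckmann--Shapiro construction used in degree two in \cite{GL}.

\begin{prop}\label{all}
Let $K$ be a normal $p$-subgroup of $G\le\Sym(\O)$, where $|\O|=n$, and let $K/K_0$ be a chief factor of $G$. Then every homomorphism $\l:K\to\F_p$ vanishing on $K_0$ extends to a homomorphism $L\to\F_p$, for some subgroup $L$ with $K\le L\le G$ and $[G:L]\le2^n$.
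\end{prop}

\begin{proof}
We use induction on $n$. Let $\O_1$ be a $G$-orbit on which $K$ acts nontrivially, and let $Z$ be a minimal normal subgroup of $G^{\O_1}$ contained in $K^{\O_1}$. Then $Z$ is elementary abelian and central in $K^{\O_1}$. Let $X$ be the set of $Z$-orbits on $\O_1$, each of size $q>1$. On each $x\in X$, the group $Z$ induces a regular group $Z_x$. Put $U=\prod_xZ_x$, a subgroup of $\Sym(\O_1)$ normalized by $G$.

The group $G$ acts on $\O'=X\cup(\O\setminus\O_1)$, a set of size $n'=n-(q-1)|X|$. Let $B$ be the kernel of $K$ on $\O'$. On each $x\in X$, the elements of $B$ centralize the regular abelian group $Z_x$, so $B\le U$. If $B\le K_0$, we apply induction to $G^{\O'}$ and take preimages. So assume that $B\not\le K_0$, and hence that $K=BK_0$.

Extend the restriction of $\l$ to $B$ to a homomorphism $f=\sum_xf_x:U\to\F_p$, where $f_x\in\Hom(Z_x,\F_p)$. Then
\[
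[G:G_f]\le|U|=q^{|X|}\le2^{n-n'},
\]
and $G_f$ fixes $\l$ because $K=BK_0$. Regard each $x\in X$ as an affine space over $Z_x$, and choose a point $o_x\in x$. For $g\in G_f$ define
\[
\t_f(g)=\sum_{x\in X}f_{x^g}\big(o_x^{\,g}-o_{x^g}\big).
\]
For $g,h\in G_f$ we have
\[
o_x^{\,gh}-o_{x^{gh}}=(o_x^{\,g}-o_{x^g})^h+(o_{x^g}^{\,h}-o_{x^{gh}}).
\]
Since $h$ fixes $f$, it follows that $\t_f$ is a homomorphism. It agrees with $\l$ on $B$.

Hence $\l-\t_f$ induces a $G_f$-invariant homomorphism $\l'$ on $(K\cap G_f)^{\O'}$. This extends to a homomorphism $\t'$ on a subgroup of index at most $2^{n'}$ in $G_f^{\O'}$. That is trivial if $\l'=0$, and otherwise it follows by induction, with $\ker\l'$ in the role of $K_0$. Let $L'$ be the preimage of this subgroup in $G_f$. Then $[G:L']\le2^n$, the group $L'$ fixes $\l$, and $\t_f+\t'$ agrees with $\l$ on $L'\cap K$. As in (\ref{glue}), $\l$ extends to $L=L'K$.
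\end{proof}

\noindent{\bf Proof of Theorem \ref{gen} }
We may assume that $N\le\Phi(G)$. Let $V$ be an abelian minimal normal subgroup of $Q$, of exponent $p$. Its preimage in $G$ is nilpotent, and so has the form $K\times R$, where $K$ is a $p$-group and $R$ is a $p'$-subgroup of $N$. Put $K_0=K\cap N$, so that $N=K_0\times R$ and $K/K_0\cong V$.

Choose a nonzero homomorphism $\l:K\to\F_p$ vanishing on $K_0$. By Proposition \ref{all}, it extends to a homomorphism $\t$ on a subgroup $L$ of index at most $2^n$. Since $\t$ vanishes on $L\cap R$, it extends further to a homomorphism on $LR$ vanishing on $R$. The kernel of this homomorphism contains $N$ but not $K$, and it has index at most $p2^n\le n2^n$ in $G$. The theorem now follows from (KP2) and Lemma \ref{socle}.
\qed

\end{document}
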